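# Nucleon Form Factors with QCD Constraints and a Given Time-like Modulus

Claude

*Autonomous unpublished manuscript*

## Exact Solution of the Joint Space- and Time-like Problem

**Abstract.** We determine when space-like values, a time-like modulus and the QCD asymptotic conditions can belong to the same nucleon form factors. No ansatz is made for the spectral function. In the unphysical region we specify only where it changes sign, with no bound on its size, and a known two-pion continuum may be included. The answer is a pair of inequalities that are necessary and sufficient. Whenever they hold, the time-like modulus can be reproduced to any accuracy together with the QCD logarithms and all superconvergence conditions. We also give a representation by a positive measure in which the modulus is built in. Both results are applied to the proton magnetic form factor.

## 1. Introduction

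Dispersion relations connect the space-like form factors of the nucleon with those measured in $e^+e^-\to N\bar N$. At large $|t|$, perturbative QCD predicts that $F_1$ and $F_2$ fall as $t^{-2}$ and $t^{-3}$, up to logarithms [2,3]. This leads to superconvergence conditions on their imaginary parts.

Two obstacles stand in the way of a joint analysis. The region $4m_\pi^2<t<4m^2$, with $m$ the nucleon mass, cannot be observed. Above it, cross sections give the modulus but not the imaginary part.

Furuichi, Ishikawa and Watanabe [1] modelled the imaginary part by the two-pion continuum, resonances and a QCD tail, with 36 parameters. Their fit described the space-like data well and the time-like data less well. They attributed its sensitivity to the meson masses to superconvergence, and inferred vector mesons at 1.2–1.4 GeV. Lin, Hammer and Meißner [4] fitted 1753 data points, using six broad poles above threshold. Ruiz Arriola, Sanchez-Puertas and Broniowski [5] recently proposed Regge towers to supply the missing part of the sum rules. When such a fit fails, one cannot tell whether the physical hypothesis or the ansatz is responsible.

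Other approaches start from the modulus. Logarithmic dispersion relations have been used to estimate it in the unphysical region, with an assumption on the zeros [6]. The method of outer functions and Blaschke factors [7] gives optimal bounds when the singularities below threshold are poles, or a cut of known discontinuity [8]. For an unknown cut it requires an estimate of the size of the form factor there [9].

The purpose of this paper is to remove both the ansatz and the estimate of size. We show that the sign of the imaginary part is enough for an exact solution of the joint problem (Theorems 1 and 2).

Several tools are borrowed. Factoring out sign changes and inverting a Herglotz function are old devices of dispersion theory [10]. The duality argument is modelled on Nehari's theorem, which has been applied to quark-hadron duality [11]. The appearance of two positivity conditions parallels the Stieltjes moment problem [12]. To our knowledge, the solution with a sign condition below threshold and a modulus condition above it is new.

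In Sec. 2 we state the results and prove the representation and the necessity of the criterion. In Sec. 3 we prove sufficiency by constructing the imaginary part. Sec. 4 reduces the criterion to finite matrices, Sec. 5 applies it to the proton, and Sec. 6 contains concluding remarks.

## 2. Dispersion relation with the time-like modulus

### 2.1 Notation and asymptotic conditions

Put $t_0=4m_\pi^2$, $T=4m^2$ and
$$k=\sqrt{T-t},\qquad \mathrm{Re}\,k>0,\qquad k_0=\sqrt{T-t_0}.$$
We regard functions of $t$ also as functions of $k$. The unphysical region is $0<k<k_0$, with upper edge $k-i0$. The physical region $t=s>T$ is $k=-iy$, where $y=\sqrt{s-T}$. "The axis" means the imaginary $k$ axis.

Let $G$ be either Sachs form factor of the proton or the neutron. We call $G$ *regular* if it is holomorphic off $[t_0,\infty)$, real for $t<t_0$, continuous up to the cut, and polynomially bounded.

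The time-like input is a positive $C^2$ function $w(s)$ on $[T,\infty)$ with
$$w(s)\sim C s^{-2}(\ln s)^{-\gamma},\qquad sw'/w\to-2 . \tag{1}$$
Its outer function is
$$W=\exp\left[\frac{2k}{\pi}\int_0^\infty\frac{\ln w(T+y^2)}{y^2+k^2}\,dy\right]. \tag{2}$$
This function has no zeros, is positive for $t<T$, and has modulus $w$ for $s\ge T$.

Uniformly in the direction of $t$,
$$W(t)\sim C\,t^{-2}(\ln|t|)^{-\gamma}. \tag{3}$$
To see this, put $u(y)=\ln(s^2w)$. Since $|k+2m|^2=s$ on the axis, (2) gives
$$\left|\ln[(k+2m)^4W]-u(|k|)\right|\le\frac2\pi\int_0^\infty\frac{|u(|k|v)-u(|k|)|}{|v^2-1|}\,dv .$$
By (1), $yu'(y)$ is bounded and tends to zero. The integral therefore tends to zero by dominated convergence.

The Dirac and Pauli form factors are
$$F_2=\frac{T(G_M-G_E)}{T-t},\qquad F_1=G_M-F_2 .$$
Suppose that $G_E$ and $G_M$ behave as in (3) up to sign, with exponents $\gamma_E,\gamma_M>0$, and that $G_E-G_M=O(t-T)$ at threshold. Then $F_i=o(t^{-i-1})$. Cauchy's theorem gives unsubtracted dispersion relations and the five superconvergence conditions
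$$\int_{t_0}^{\infty}ds\,s^j\,\mathrm{Im}F_i(s)=0,\qquad j=0,\dots,i,\quad i=1,2 . \tag{4}$$

To describe the unphysical region, choose $t_0\le t_c<s_1<\dots<s_N<T$ and $\eta=\pm1$. With $q_j=\sqrt{T-s_j}$, define
$$B=\prod_{j=1}^N\frac{k-q_j}{k+q_j},\qquad f=\frac{\eta BG}{W}. \tag{5}$$
The *sign condition* is
$$\eta B(s)\,\mathrm{Im}\,G(s)\ge0\qquad(t_c<s<T). \tag{6}$$
It says that $\mathrm{Im}\,G$ starts with sign $\eta$ and changes sign only at the $s_j$. Every spectral function with finitely many sign changes below $T$ satisfies such a condition, whatever its widths and couplings. No sign is prescribed above $T$.

### 2.2 Representation by a positive measure

Take $t_c=t_0$. Condition (6) and the bound $|G|\le w$ become
$$\mathrm{Im}f\ge0\quad(t_0<s<T),\qquad |f|\le1\quad(s\ge T). \tag{7}$$

**Theorem 1.** *Let $f$ be regular and satisfy (7). Then either $f\equiv-1$, or*
$$f=\frac{k+\kappa}{k-\kappa},\qquad 
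\kappa(t)=k_0-(t_0-t)\left[\beta+\int_{[t_0,\infty)}\frac{d\nu(s)}{s-t}\right], \tag{8}$$
*where $\beta\ge0$ and $\nu$ is a non-negative measure. The same holds if $f$ has finitely many simple poles in $(t_0,T)$ that contribute positive $\delta$ functions to $\mathrm{Im}f$.*

*Conversely, every function (8) is holomorphic off the cut and satisfies (7) almost everywhere. If $\nu$ has only finitely many atoms and no other mass in $[T,\infty)$, then $G=\eta Wf/B$ has $|G|=w$ exactly for $s>T$.*

*Proof.* By the Phragmén–Lindelöf theorem in the $k$ plane, $f$ is bounded at infinity. Hence $\Psi=(1+f)/2k$ satisfies an unsubtracted dispersion relation. Its imaginary part is $\mathrm{Im}f/2k$ below $T$ and $(1+\mathrm{Re}f)/2y$ above $T$. Both are non-negative.

Unless $\Psi\equiv0$, it follows that $\Psi>0$ for $t<t_0$ and $\mathrm{Im}\Psi>0$ for $\mathrm{Im}\,t>0$. Thus $-1/\Psi$ is a Herglotz function, holomorphic for $t<t_0$. Its Herglotz representation has a non-negative linear coefficient and a non-negative spectral measure. Almost everywhere above $T$,
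$$\mathrm{Im}\left(-\frac1\Psi\right)=y\left[1+\frac{1-|f|^2}{|1+f|^2}\right]\ge y .$$

The function $-k$ is Herglotz, with imaginary part $y$ above $T$ and no linear term. Subtracting it leaves the spectral measure non-negative. Therefore $\kappa=k-1/\Psi$ is a Herglotz function or a real constant.

For $t<t_0$ it is non-decreasing and smaller than $k$, so $\kappa(t_0-)\le k_0$. Subtracting its representation at $t_0$ gives (8), with $\nu(\{t_0\})=k_0-\kappa(t_0-)$.

Conversely, $k-\kappa$ is positive for $t<t_0$ and has negative imaginary part for $\mathrm{Im}\,t>0$. So $f$ has no poles off the cut. On the cut,
$$\mathrm{Im}f=\frac{2k\,\mathrm{Im}\kappa}{|k-\kappa|^2}\quad(s<T),\qquad 
1-|f|^2=\frac{4y\,\mathrm{Im}\kappa}{|k-\kappa|^2}\quad(s>T).$$
These formulas give the remaining statements. ∎

The nonlinear constraint on the modulus has thus become the positivity of $\nu$. For a general $\nu$, the form factor can have narrow poles on the unphysical cut, in particular at the $s_j$. Sec. 3.4 shows how to give them widths.

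### 2.3 The compatibility criterion

We now allow the following input for each of $G_E$ and $G_M$:

- **(a)** Values $G(t_i)=G_i$ at distinct points $t_1,\dots,t_n<t_0$. The normalization at $t=0$ can be one of them.
- **(b)** A known imaginary part $\rho(s)$ on $[t_0,t_c]$, such as the two-pion continuum [13]. It is Hölder continuous, with $\rho(t_0)=0$ and $\eta\rho(t_c)\ge0$. This item is absent if $t_c=t_0$.
- **(c)** The sign condition (6).

Write $k_i=k(t_i)$, $k_c=k(t_c)$ and
$$Z(k)=\prod_{i=1}^n\frac{k_i-k}{k_i+k}.$$
The input defines a signed measure on $x\ge k_c$,
$$d\sigma(x)=\sum_i\frac{\eta B(k_i)G_i}{W(k_i)Z'(k_i)}\,\delta(x-k_i)\,dx+\frac{\eta B\rho}{\pi WZ}\,\mathbf 1_{[k_c,k_0]}\,dx . \tag{9}$$

Let $H^p$ be the Hardy space of the right half-plane, with the measure $dy/2\pi$ on the axis. A function is called *real* if it is real for $k>0$. The criterion is that, for all real $h\in H^2$,
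$$\int h^2\,d\sigma\le\|h\|_2^2,\qquad 
\int\frac{k_c-x}{k_c+x}\,h^2\,d\sigma\le\|h\|_2^2 . \tag{10}$$

**Theorem 2.** *Let $w_E(T)=w_M(T)$ and $\gamma_E,\gamma_M>0$. The following statements are equivalent.*

*(i) The inequalities (10) hold for both $G_E$ and $G_M$.*

*(ii) For every $\varepsilon>0$ there are regular $G_E,G_M$ that satisfy (a)–(c) and $|G_X|\le(1+\varepsilon)w_X$ for $s\ge T$, where $X=E,M$.*

*(iii) For every $\varepsilon>0$ there are regular $G_E,G_M$ that satisfy (a)–(c) and*
$$\big||G_X(s)|/w_X(s)-1\big|\le\varepsilon\quad\text{for all }s\ge T,$$
$$G_E-G_M=O(t-T),\qquad G_X(t)\sim\pm C_X\,t^{-2}(\ln|t|)^{-\gamma_X}.$$
*The two signs can be chosen freely. In particular, all the conditions (4) hold.*

Clearly (iii) implies (ii).

*Proof that (ii) implies (i).* The function $\varphi=f/Z$ is bounded at infinity, and $|\varphi|\le1+\varepsilon$ on the axis. Its singularities in the right half-plane are those of $\int d(\sigma+\sigma_+)(x)/(k-x)$. Here $\sigma_+$ lives on $(0,k_c)$ and is non-negative by (6).

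For real rational $h\in H^2$, Cauchy's theorem gives
$$\int h^2\,d(\sigma+\sigma_+)=-\frac1{2\pi}\int_{-\infty}^\infty\varphi\,h^2\,dy\le(1+\varepsilon)\|h\|_2^2 .$$
Drop the $\sigma_+$ term and let $\varepsilon\to0$. Such $h$ are dense, so the first inequality follows.

For the second, replace $h^2$ by $h^2(k_c-k)/(k_c+k)$. The extra factor is positive on $(0,k_c)$ and has modulus one on the axis. ∎

This part of the proof treats each form factor separately and is valid for any real $\gamma$.

## 3. Construction of the imaginary part

We prove that (i) implies (iii). Below, $O(\varepsilon)$ has a constant that depends only on the input. We use two standard facts [14]. The first is Blaschke factorization in $H^p$. The second is the F. and M. Riesz theorem: a finite measure on the axis that annihilates $1/(k+a)$ for all $\mathrm{Re}\,a>0$ has a density in $H^1$.

### 3.1 Unphysical region

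**Lemma.** *Assume (10). If $\psi\in H^1$ is real and non-negative on $(0,k_c)$, then $\int\psi\,d\sigma\le\|\psi\|_1$.*

*Proof.* Let $\psi\not\equiv0$. A real zero $a\ge k_c$ has the Blaschke factor $(a-k)/(a+k)$, which is positive on $(0,k_c)$. Removing all but finitely many of these factors preserves the hypotheses and the norm. It changes $\psi$ arbitrarily little on the support of $\sigma$. We may therefore assume that there are finitely many such zeros.

For a zero $a>k_c$, write
$$\psi=\psi\,\frac{a^2-k_c^2}{a^2-k^2}+\psi\,\frac{k_c^2-k^2}{a^2-k^2}.$$
Both terms satisfy the hypotheses and have one zero fewer in $(k_c,\infty)$. Both fractions are positive on the axis, so the two norms add up to $\|\psi\|_1$. By induction it suffices to treat $\psi$ without zeros in $(k_c,\infty)$.

Then $\psi=\psi_+$ or $\psi=\psi_+(k_c-k)/(k_c+k)$, where $\psi_+\ge0$ for all $k>0$. Let $b$ be the Blaschke product of the zeros of $\psi_+$ with $\mathrm{Im}\,k>0$, and put $b^*(k)=\overline{b(\bar k)}$. All zeros of $\psi_+/bb^*$ have even order, so this function has a real square root in $H^2$. Write
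$$b\sqrt{\psi_+/bb^*}=h_1+ih_2$$
with $h_1,h_2$ real. Then $\psi_+=h_1^2+h_2^2$ and $\|h_1\|_2^2+\|h_2\|_2^2=\|\psi\|_1$. The claim follows from (10). ∎

Consider the real Banach space of continuous functions on the axis that vanish at infinity and obey $\varphi(-iy)=\overline{\varphi(iy)}$. Let $\mathcal K$ be the convex cone generated by $1/(k-x)$ for $0<x<k_c$ and by $\pm1/(k+a)$ for $a>0$. Put
$$\varphi_0=\int\frac{d\sigma(x)}{k-x},\qquad d=\inf_{v\in\mathcal K}\|\varphi_0+v\|_\infty .$$

If $d>0$, the Hahn–Banach theorem gives a functional $L$ of norm one with $L\ge0$ on $\mathcal K$ and $L(\varphi_0)\ge d$. Its measure annihilates $1/(k+a)$ for $a>0$, and hence for $\mathrm{Re}\,a>0$ by analyticity. Therefore
$$L(\varphi)=-\frac1{2\pi}\int\varphi\,\psi\,dy,$$
with $\psi\in H^1$ real and $\|\psi\|_1=1$.

Cauchy's formula gives $L(1/(k-x))=\psi(x)$. So $\psi\ge0$ on $(0,k_c)$, and the Lemma yields $d\le\int\psi\,d\sigma\le1$. Thus some $v\in\mathcal K$ has $\|\varphi_0+v\|_\infty\le1+\varepsilon$.

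### 3.2 Physical time-like region

We next make the modulus equal to one on the whole axis.

Divide $[k_c,k_0]$ into small intervals and move the mass of $\sigma$ in each to its midpoint. Keep the atoms at the $k_i$. This gives a measure $\sigma'$ with finitely many atoms $\sigma'_p$ at points $x_p>k_c$. For a fine enough division, the rational function
$$\varphi_1=\int\frac{d\sigma'(x)}{k-x}+v$$
is bounded by $1+2\varepsilon$ on the axis. Define
$$\tilde Z=\prod_p\frac{x_p-k}{x_p+k},\qquad \tilde f=\frac{\tilde Z\varphi_1}{1+2\varepsilon}.$$

The function $\tilde f$ satisfies the hypotheses of Theorem 1 with $t_c$ in place of $t_0$. It vanishes at infinity, so it is not $-1$ and has the form (8).

Approximate its measure $\nu$ by finitely many atoms. We obtain $\hat f=(k+\hat\kappa)/(k-\hat\kappa)$, with $\hat\kappa$ rational in $t$, as close to $\tilde f$ at the points $x_p$ as we wish. Two further small changes are allowed.

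- We can make $\beta>0$, or replace $\beta$ by a distant atom. Thus $\hat f(\infty)$ can be made $-1$ or $+1$ at will.
- We can subtract a small constant from $\hat\kappa$, so that $\hat\kappa(t_c)<k_c$ and $\hat\kappa(s_j)\ne q_j$ for all $j$.

Since $\hat\kappa$ is real on the real $t$ axis, $|\hat f|=1$ on the physical cut. The poles of $\hat f$ in the right half-plane lie in $(0,k_c)$. They are simple and have positive residues, because $k-\hat\kappa$ increases with $k$ there.

The rational function
$$g_1=\frac{\eta\hat f}{\tilde ZB}$$
therefore has modulus one on the axis. Its poles in the right half-plane are simple and of three kinds:

- poles at the $x_p$, whose residues differ from $\eta\sigma'_p/B(x_p)$ by $O(\varepsilon)$ in total;
- poles in $(0,k_c)$ away from the $q_j$, whose residues have the sign of $\eta B$;
- possible poles at the $q_j$, with residues of either sign.

### 3.3 Threshold

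Carry out this construction for both $E$ and $M$. Write $\ln(w_E/w_M)=y^2\ell(y)$. The function $\ell$ is $C^1$ and integrable, and (2) gives
$$\ln\frac{W_E}{W_M}=\frac{2k}{\pi}\int_0^\infty\ell\,dy-k^2\,\frac{2k}{\pi}\int_0^\infty\frac{\ell\,dy}{y^2+k^2}.$$
The factor multiplying $k^2$ is bounded near $k=0$. Hence, for some real $c$,
$$\frac{(WZg_1)_E}{(WZg_1)_M}=\pm\left[1+ck+O(k^2)\right]. \tag{11}$$

Let $e_a=(k-a)/(k+a)=-[1-2k/a+O(k^2)]$. Take $r=1$ for the upper sign in (11) and $r=2$ for the lower sign. Define
$$g_{2E}=e_a^{\,r}\,g_{1E},\qquad g_{2M}=e_{a'}\,g_{1M},\qquad \frac2{a'}=\frac{2r}a-c .$$
The ratio (11) now becomes $1+O(k^2)$.

The new factors have modulus one on the axis and equal one at infinity. As $a\to0^+$, they tend to one at each of the finitely many poles. For small $a$, all the properties found in Sec. 3.2 are retained.

### 3.4 Widths and asymptotic region

Let $\tau_2$ be the atomic measure formed by the residues of $g_2$ in the right half-plane. Define a measure $\tau$ as follows.

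- For $x\ge k_c$, put $d\tau=\eta\,d\sigma/B$.
- Replace each atom of $\tau_2$ in $(0,k_c)$ by a narrow smooth bump of the same weight. For an atom at $q_j$, put the bump on the side of $q_j$ where (6) allows its sign.
- Add a short linear ramp below $k_c$ that takes the density continuously to zero. Its sign is allowed because $\eta\rho(t_c)\ge0$.

Now set
$$g=g_2+\int K(k,x)\,d(\tau-\tau_2)(x),\qquad 
K=\frac{k^2(x+k_0)^2}{x^2(k+k_0)^2(k-x)},\qquad G=WZg . \tag{12}$$

The only pole of $K$ in the right half-plane is at $k=x$, with residue one. So $g$ has exactly the singularities described by $\tau$. The density of $\tau$ is Hölder continuous, which makes $G$ regular. By (9), $G$ satisfies (a)–(c) exactly.

The map $x\mapsto K(\cdot,x)$ is continuous in the supremum norm on the axis. The integral in (12) is therefore $O(\varepsilon)$ there, provided that the division in Sec. 3.2 is fine and the bumps and ramp are narrow. This gives $|G|/w=1+O(\varepsilon)$ on the whole physical cut.

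The integral is $O(k^2)$ at threshold, so $G_E-G_M=O(k^2)$. It is $O(1/k)$ at infinity, so $G\sim\pm W$, with the sign chosen in Sec. 3.2. Equation (3) completes the proof of Theorem 2. ∎

## 4. Numerical analysis

When $t_c=t_0$, the criterion involves only the values $h(k_i)$. Among functions with given values there, the norm is least for
$$h=\sum_i v_i\,\frac{Z(k)}{k-k_i}, \tag{13}$$
because this function is orthogonal to $ZH^2$. For it,
$$h(k_i)=v_iZ'(k_i),\qquad \|h\|_2^2=\sum_{ij}\frac{v_iv_j}{k_i+k_j}.$$

Put $f_i=\eta B(k_i)G_i/W(k_i)$. Then (10) says that the two $n\times n$ matrices
$$P^{(1)}_{ij}=\frac1{k_i+k_j}-\delta_{ij}f_iZ'(k_i),\qquad 
P^{(2)}_{ij}=\frac1{k_i+k_j}-\delta_{ij}\frac{k_0-k_i}{k_0+k_i}f_iZ'(k_i) \tag{14}$$
are positive semidefinite.

Adding one more point gives the allowed interval for $G$ at that point. By Theorem 2, the interval cannot be narrowed on the basis of this input. For a single point it is
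$$-1\le f\le\frac{k+k_0}{k-k_0}. \tag{15}$$

The numbers below are direct evaluations of closed formulas, in GeV units, with $m=0.938272$. We write
$$G_D=(1-t/0.71)^{-2},\qquad R(Q^2)=\frac{G_M^p(-Q^2)}{\mu_pG_D(-Q^2)}.$$
Space-like values are taken from the global fit of Ref. [15]. Time-like values of $|G_M^p|$ are those of BESIII for $2.00\le\sqrt s\le3.08$ [16]. Narrow charmonium peaks, which carry little weight in (2), are disregarded.

## 5. Numerical results

### 5.1 A constraint on the sign changes

Suppose that $|G_M^p(s)|\le\lambda\mu_pG_D(s)$ for $s\ge T$. The corresponding outer function is
$$W=\frac{\lambda\mu_p(0.71)^2}{(k+\sqrt{T-0.71})^4}.$$
Suppose also that $\mathrm{Im}\,G_M^p$ changes sign at most once below $T$, at a mass $M\ge M_*=1.4$. The case of no sign change corresponds to $M=2m$.

For $\eta=-1$, (15) at $t=0$ requires $\lambda>63$. For $\eta=+1$ we use three points, with the values of Table I.

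| $Q_i^2$ | $k_i$ | $10^3Z'(k_i)$ | $\lambda f_i/R(Q_i^2)$ at $M=M_*$ | $v_i$ |
|---|---|---|---|---|
| 0 | 1.876544 | −5.391 | 63.42 | 5 |
| 1 | 2.126363 | 3.921 | 18.58 | −20 |
| 10 | 3.677148 | −11.780 | 3.529 | 17 |

*Table I. Input for the inequality (16).*

Let $h_*$ be the function (13) with these $v_i$. It has $\|h_*\|_2^2=3.491$.

For $M\ge M_*$, use $h=h_*(k+q)/(k+q_*)$, where $q=\sqrt{T-M^2}$ and $q_*=\sqrt{T-M_*^2}$. This does not increase the norm. The $i$th term of $\int h^2d\sigma$ is its value at $M_*$ multiplied by $(M^2+Q_i^2)/(M_*^2+Q_i^2)$. The first inequality in (10) becomes
$$\lambda\ge-1.249\,M^2R(0)+2.820\,(M^2+1)R(1)-0.2878\,(M^2+10)R(10). \tag{16}$$

With $R(0)=1$, $R(1)=1.047$ and $R(10)=0.924$, this gives
$$\lambda\ge0.29+1.437M^2\ge3.1 .$$
The bound stays above 2.5 when $R(1)$ and $R(10)$ are both shifted by 5% in the unfavourable direction.

The BESIII values of $|G_M^p|/\mu_pG_D$ lie between 1.6 and 2.3. Assume that this ratio stays below 2.5 also at the other physical energies. Then **$\mathrm{Im}\,G_M^p$ must either change sign below 1.4 GeV or change sign at least twice below the $p\bar p$ threshold.** This conclusion does not depend on the number, widths or couplings of the resonances.

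### 5.2 An explicit solution with two sign changes

The second alternative can be realized. Take $\eta=1$ and put the sign changes at 1.465 and 1.720 GeV, the masses of the $\rho(1450)$ and $\rho(1700)$. Choose
$$W=\frac{68}{(k+2m)^4\ln^2[(k+2m)^2/0.09]},\qquad 
\kappa=1.7027-\frac{0.03\,Q^2}{Q^2+0.25}-\frac{3.1\,Q^2}{Q^2+41}. \tag{17}$$
This $\kappa$ has the form (8). The form factor is
$$G_M^p=\frac WB\,\frac{k+\kappa}{k-\kappa}. \tag{18}$$

Its time-like modulus is exactly $|W|$, and it behaves as $68/(t^2\ln^2|t|)$ at infinity. The BESIII values divided by $|W|$ lie between 0.85 and 1.15. This simple $W$ omits the observed oscillations, which can be included through (2).

The constant 1.7027 is fixed by $\mu_p$. The other four constants in $\kappa$ were adjusted by hand to the space-like values. The agreement in Table II is better than 2%.

| $Q^2$ | 0 | 0.2 | 0.5 | 1 | 2 | 3 | 5 | 10 | 20 | 30 |
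|---|---|---|---|---|---|---|---|---|---|---|
| Eq. (18) | 1.000 | 0.974 | 1.009 | 1.060 | 1.093 | 1.084 | 1.033 | 0.909 | 0.769 | 0.697 |
| Ref. [15] | 1.000 | 0.978 | 1.002 | 1.047 | 1.078 | 1.075 | 1.047 | 0.924 | 0.769 | 0.693 |

*Table II. The ratio $R(Q^2)$ in the space-like region.*

Below threshold, (18) has poles at 0.44, 0.79, 1.465 and 1.720 GeV. The first two stand in for the two-pion continuum and the $\rho$–$\omega$ peak. There is no spectral strength between 0.8 and 1.46 GeV. At this accuracy, $G_M^p$ does not require a vector meson near 1.2–1.4 GeV.

## 6. Concluding remarks

For any finite sign pattern in the unphysical region, (10) decides whether the space-like and time-like input can be joined by form factors with the QCD behaviour. If it fails, no choice of resonances, continuum or QCD tail with that sign pattern can succeed. If it holds, the space-like values are reproduced exactly and the time-like modulus to any accuracy.

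The equivalence of (ii) and (iii) also clarifies the role of superconvergence. Once the time-like modulus is bounded, the conditions (4), the threshold relation and the QCD logarithms place no further restriction on the input (a)–(c). Any additional sensitivity to (4) in a fit comes from its ansatz.

The results have definite limits. The sign changes are input, and the unitarity relations of individual channels above $t_c$ are not imposed. The conclusion of Sec. 5.1 assumes a bound outside the measured energy range. Equation (18) illustrates the method for one form factor and is not a global $\chi^2$ fit. Whether precision data on all four form factors require light vector mesons remains open, and (10) is the test to apply to each proposed sign pattern.
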